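\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title{An Elementary Proof that Torsion Free Groups Commensurable with
Bianchi Groups are Conjugacy Separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from textbook facts, that every torsion free group
abstractly commensurable with a Bianchi group is conjugacy separable. It
uses neither subgroup separability, nor profinite trees, nor right-angled
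groups. The figure eight knot group is a particular case.
\end{abstract}

\section{Introduction}

A group is called conjugacy separable if any two of its elements that
become conjugate in all its finite quotients are already conjugate in the
group. For a finitely presented group this yields an algorithm for the
conjugacy problem (Mal'cev \cite{Mal}). We are concerned with the Bianchi
groups $PSL_2(O_d)$, where $d>0$ is square-free and $O_d$ is the ring of
integers of $\qq(\sqrt{-d})$, and with the groups commensurable with them.
Here two groups are commensurable if they have isomorphic subgroups of
finite index. Wilson and Zalesskii \cite{WZ98} established conjugacy
separability of $PSL_2(O_d)$ for $d=1,2,7,11$. Chagas and Zalesskii
\cite[Theorems 3.5 and 3.6]{CZ08} established it for every torsion free
group that is commensurable with $PSL_2(O_d)$, $d=1,2,3,7,11$, and does not
contain $\langle x,y\mid x^2=y^2\rangle$; the last condition is automatic
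inside $PGL_2(\cc)$. Their proof uses a splitting for each of the five
values of $d$, the theory of profinite trees, and subgroup separability of
Bianchi groups.

The shortest later proof that we know is in
\cite[Theorem 2.4 and Proposition 3.1]{CZ10}, where a key step is credited
to Wilton. It works for all $d$, and it rests on three substantial theorems.
Bianchi groups are virtually geometrically finite subgroups of right-angled
reflection groups (Agol, Long and Reid \cite{ALR}); these subgroups are
virtual retracts (Long and Reid \cite{LR}); and finite index subgroups of
right-angled Artin groups are conjugacy separable (Minasyan \cite{Min}).
Minasyan's theorem also underlies the more general results on $3$-manifold
groups \cite{HWZ} and on standard arithmetic lattices \cite{CRZ}.

Here we prove directly that, for every $d$, every torsion free group
commensurable with $PSL_2(O_d)$ is conjugacy separable. This contains the
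main theorems of \cite{CZ08}, and so covers the figure eight knot group.
The statement also follows from \cite{CZ10} or \cite{CRZ}; our contribution
is the proof. It needs none of the three theorems above and no substitute
for them. Besides basic properties of trees and profinite completions, it
uses only the classical facts listed in Section 2.1.

The method is as follows. Suppose that an element $\gamma$ of the profinite
completion conjugates $a$ into the discrete group. We choose two parallel
reflections whose mirrors are crossed by $a$. A comparison of two cyclic
words shows that $\gamma$, after a correction by a profinite power of $a$,
conjugates both reflections into a discrete group. Hence it does the same
to their product, which is a translation. This leads from a loxodromic
element to a translation, and from one translation to two independent ones.
The case of two independent translations is settled by the sign of an
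intersection number on the cusp tori.

Several ingredients are borrowed. Disjoint mirrors are obtained from a
reflection normalizing a torsion free congruence subgroup, as in Millson
\cite{Mil}; Lubotzky \cite{Lub} used such hypersurfaces to produce free
quotients. Matching two axes in a tree and sliding the conjugator along one
of them is an idea of \cite{RZ96,WZ98,CZ08}, where it is carried out in
profinite trees. What shortens it here is that the edges of our tree are
themselves group elements. The final passage from a power of $a$ to $a$
follows the pattern of \cite[Proposition 2.1]{CZ10}.

\medskip
Throughout, $d$ is fixed, $O=O_d$ and $F=\qq(\sqrt{-d})$.

\section{Preliminary results}

\subsection{Cusps}

The group $GL_2(\cc)$ acts on $\cc\cup\{\infty\}$ by M\"obius
transformations, and on $\hh^3=\cc\times(0,\infty)$ by orientation
preserving isometries. Put
$$\Lambda=\{g\in SL_2(O)\mid g\equiv 1 \bmod 3O\}.$$
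By Minkowski's lemma $\Lambda$ is torsion free. So it embeds in $PSL_2(O)$
with finite index, and we also regard it as a group of isometries. We use
the following standard facts; for the first two see \cite{EGM} or
\cite[Chapter 1]{MR}.

\begin{itemize}
\item[(F1)] $\Lambda$ acts freely and properly discontinuously on $\hh^3$.
Each of its non-trivial elements is either parabolic, with a single fixed
point, which lies in $F\cup\{\infty\}$, or loxodromic, with an attracting
and a repelling fixed point in $\cc\cup\{\infty\}$.

\item[(F2)] Let $K$ have finite index in $\Lambda$. Removing open cusp
neighbourhoods from $\hh^3/K$ leaves a compact oriented $3$-manifold $M_K$
with fundamental group $K$. Its boundary consists of one torus for each
$K$-orbit of parabolic fixed points. The torus of a point $c$ is the
quotient of a horosphere centred at $c$ by the stabilizer of $c$ in $K$.

\item[(F3)] For a compact oriented $3$-manifold $M$, the intersection form
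of $\partial M$ vanishes on the kernel of $H_1(\partial M)\to H_1(M)$.
(Classes in the kernel are dual to restrictions of classes in $H^1(M)$, and
$\partial M$ is null-homologous in $M$.)

\item[(F4)] For $h\in GL_2(F)$ the group $\Lambda\cap h^{-1}\Lambda h$ has
finite index in $\Lambda$ and in $h^{-1}\Lambda h$. (If $m\geq1$ is an
integer such that $mh$ and $mh^{-1}$ have entries in $O$, it contains the
congruence subgroup of level $3m^2$; now use symmetry.)
\end{itemize}

A \emph{translation} is a matrix
$u(\tau)=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$. We
call $u(\xi)$ and $u(\eta)$ \emph{independent} if $\xi$ and $\eta$ are
linearly independent over $\rr$.

From now on $\Gamma$ denotes an arbitrary subgroup of finite index in
$\Lambda$, and $U$ the group of translations in $\Gamma$. The diagonal part
of an upper triangular element of $\Lambda$ lies in $\Lambda$ and has finite
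order, because $O$ has finitely many units. So it is trivial. Hence $U$ is
the stabilizer of $\infty$ in $\Gamma$, and therefore also the centralizer
in $\Gamma$ of each non-trivial element of $U$.

\subsection{The profinite topology}

We regard a residually finite group $G$ as a subgroup of its profinite
completion $\wh G$. The closure of $X\subseteq G$ in $\wh G$ is denoted by
$\ol X$. It equals $\bigcap_K\ol KX$, where $K$ runs over the normal
subgroups of finite index. For any subgroup $K$ of finite index,
$$\ol K=\wh K,\qquad \ol K\cap G=K,\qquad \wh G=G\ol K=\ol KG.$$
Two elements of $G$ are conjugate in all finite quotients if and only if they
are conjugate in $\wh G$. Reduction modulo all positive integers gives a
continuous homomorphism $\pi\colon\wh\Gamma\to SL_2(\wh O)$ that is the
identity on $\Gamma$, where $\wh O=O\otimes\wh\zz$.

\begin{lem}\label{translations}
\begin{itemize}
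\item[(i)] If $V\leq U$, then $\ol V\cap\Gamma=V$.
\item[(ii)] If $a\in\Gamma\setminus U$, $\sigma\in\ol U$ and
$\sigma a\sigma^{-1}\in\Gamma$, then $\sigma\in U$.
\end{itemize}
\end{lem}

\begin{proof}
Identify $U$ with a subgroup of finite index in $O\cong\zz^2$. The natural
map $\wh U\to\ol U$ is onto, and its composite with $\pi$ is the inclusion
$\wh U\to\wh O$. So $\pi$ is injective on $\ol U$. Also, the closure of $V$
in $\wh O$ meets $O$ in $V$, since $O/V$ is residually finite. Thus if
$\sigma\in\ol V$ and $\pi(\sigma)=u(\tau)$ with $\tau\in O$, then
$\sigma\in V$. This gives (i).

For (ii) write $a=(a_{ij})$ and $\pi(\sigma)=u(\tau)$ with $\tau\in\wh O$.
The upper left entry of $\pi(\sigma a\sigma^{-1})$ is $a_{11}+\tau a_{21}$,
so $m\tau\in O$ for the positive integer $m=|a_{21}|^2$. Since $\wh\zz/\zz$
is torsion free, $\tau\in O$. Hence $\sigma\in U$.
\end{proof}

The next lemma can also be deduced from the results on profinite cusp
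subgroups in \cite{WZ17}. For us (F3) is enough.

\begin{lem}\label{cusp}
Let $x,y\in U$ be independent and let $\delta\in\wh\Gamma$. If
$\delta x\delta^{-1}$ and $\delta y\delta^{-1}$ lie in $\Gamma$, then
$\delta\in\Gamma\ol U$.
\end{lem}

\begin{proof}
Write $x=u(\xi)$, $y=u(\eta)$, $x'=\delta x\delta^{-1}$ and
$y'=\delta y\delta^{-1}$. The matrix identities
$$(x-1)^2=0,\qquad \xi(y-1)=\eta(x-1)$$
are preserved under conjugation by $\pi(\delta)$, so they hold for $x',y'$.
As $x'\neq1$, the first identity gives $h\in GL_2(\cc)$ with $x'=hxh^{-1}$.
The second then gives $y'=hyh^{-1}$.

Let $K$ be a normal subgroup of finite index $n$ in $\Gamma$, and choose
$g\in\Gamma$ with $\delta\in\ol Kg$. We claim that $g(\infty)$ and
$h(\infty)$ are in the same $K$-orbit. Let $T_g$ and $T_h$ be the boundary
tori of $M_K$ that correspond to these points. The elements $gx^ng^{-1}$ and
$gy^ng^{-1}$ of $K$ define classes $X_g,Y_g\in H_1(T_g)$. Likewise
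$hx^nh^{-1}$ and $hy^nh^{-1}$ define classes $X_h,Y_h\in H_1(T_h)$.

The boundary orientation of each torus is determined by the orientation of
$\hh^3$ and the normal pointing into the horoball. Both $g$ and $h$ respect
these data. Hence the intersection numbers $X_g\cdot Y_g$ and $X_h\cdot Y_h$
are non-zero and have the same sign, namely that of the basis $(\xi,\eta)$
on a horosphere centred at $\infty$.

The elements $gx^ng^{-1}$ and $hx^nh^{-1}=\delta x^n\delta^{-1}$ are
conjugate in $\wh K$. So they agree in every finite abelian quotient of $K$,
and hence in the finitely generated abelian group $H_1(M_K)$. The same holds
for $y$. By (F3),
$$(X_g-X_h)\cdot(Y_g-Y_h)=0.$$
If $T_g\neq T_h$, the left side equals $X_g\cdot Y_g+X_h\cdot Y_h\neq0$.
Therefore $T_g=T_h$, as claimed.

Taking $K=\Gamma$, we find $f\in\Gamma$ with $f(\infty)=h(\infty)$. For
general $K$ the claim now says that $g\in KfU$, so $\delta\in\ol KfU$.
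Intersecting over all $K$ gives $\delta\in f\ol U$.
\end{proof}

Let $W=\langle S\mid s^2=1\ (s\in S)\rangle$. A word $x_1\cdots x_n$ in the
alphabet $S$ is \emph{cyclically reduced} if it is empty or if
$x_i\neq x_{i+1}$ for all $i$ modulo $n$. The following is a very special
case of conjugacy separability of free products \cite{Ste,Rem}. We include a
proof in the manner of M.~Hall \cite{Hall}; compare
\cite[Remark 3.10]{Wil}.

\begin{lem}\label{words}
If two cyclically reduced words are conjugate in every finite quotient of
$W$, then each is a cyclic permutation of the other.
\end{lem}

\begin{proof}
Let the words be $x=x_1\cdots x_n$ and $y=y_1\cdots y_m$. We may assume that
$m\leq n$ and $n>0$. Take a cycle with vertex set $\zz/3n\zz$, and give the
edge $\{i-1,i\}$ the label $x_i$, with the index read modulo $n$. Edges with
the same label are disjoint. So $W$ acts on the vertices, on the right, as
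follows: $s\in S$ exchanges the ends of each edge labelled $s$ and fixes all
other vertices.

This action commutes with $i\mapsto i+n$, and $x$ sends $0$ to $n$. Since $y$
is conjugate to $x$ in the finite image of $W$, it sends some vertex $j$ to
$j+n$. A letter moves a vertex along at most one edge, and the only path of
length at most $n$ from $j$ to $j+n$ is $j,j+1,\dots,j+n$. Hence $m=n$ and
$y_i=x_{j+i}$ for all $i$.
\end{proof}

An automorphism of a tree is \emph{hyperbolic} if it shifts a doubly infinite
line, its \emph{axis}, by a positive distance. Any other automorphism fixes a
vertex or inverts an edge \cite[Chapter I, Proposition 24]{Serre}.

\begin{lem}\label{axis}
Let a residually finite group $\Pi$ act on a tree. Suppose that the set of
unoriented edges is identified with a subset of $\Pi$, in such a way that
$\Pi$ acts on it by conjugation. Let $a\in\Pi$ be hyperbolic, and let
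$\gamma\in\wh\Pi$ satisfy $\gamma a\gamma^{-1}\in\Pi$. Then there is
$\delta\in\gamma\ol{\langle a\rangle}$ such that $\delta r\delta^{-1}\in\Pi$
for every edge $r$ of the axis of $a$.
\end{lem}

\begin{proof}
Replacing $a$ by $a^2$, we may assume that $b=\gamma a\gamma^{-1}$ fixes a
vertex or is hyperbolic. List the edges of the axis of $a$ in order as $r_i$,
$i\in\zz$, so that $ar_ia^{-1}=r_{i+l}$ with $l>0$. If $b$ is hyperbolic,
list the edges $s_i$ of its axis in the same way, with $bs_ib^{-1}=s_{i+m}$.
Otherwise put $m=0$; in that case there are no $s_i$. The elements
$r_i^{-1}r_{i+1}$ and $s_i^{-1}s_{i+1}$ are non-trivial and fall into
finitely many conjugacy classes. So some normal subgroup $K_0$ of finite
index in $\Pi$ contains none of them.

Let $K\leq K_0$ be normal of finite index $n$ in $\Pi$. Form the group $W$ on
the alphabet $S=\Pi/K$, and label each edge $r$ by the letter $[r]=rK$. For
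vertices $p,q$ let $w(p,q)\in W$ be the product of the labels along a path
from $p$ to $q$. It does not depend on the path, since backtracking cancels.
The action of $K$ preserves labels, so
$$\theta_p\colon K\to W,\qquad \theta_p(k)=w(p,kp),$$
is a homomorphism, and $\theta_q(k)=w(p,q)^{-1}\theta_p(k)w(p,q)$.

Choose $g\in\Pi$ with $\gamma\in\ol Kg$. The elements $ga^ng^{-1}$ and $b^n$
of $K$ are conjugate in $\wh K$. So their images under $\theta_p$ are
conjugate in every finite quotient of $W$. Moving the base vertex to the
relevant axis or fixed vertex, we see that these images are conjugate in $W$
to
$$[gr_1g^{-1}]\cdots[gr_{nl}g^{-1}]\qquad\text{and}\qquad
[s_1]\cdots[s_{nm}]$$
respectively. The labels along the axes have periods $nl$ and $nm$, and
consecutive labels differ because $K\leq K_0$. So both words are cyclically
reduced. By Lemma \ref{words}, $m=l$ and there is an integer $j$ such that
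$$\gamma r_i\gamma^{-1}\in s_{i+j}\ol K\qquad\text{for all } i\in\zz.$$
Replacing $\gamma$ by $\gamma a^e$ in this formula replaces $j$ by $j+el$.
Hence the closed subset
$$D_K=\{(\delta,j)\mid \delta r_i\delta^{-1}\in s_{i+j}\ol K
\text{ for all } i\in\zz\}$$
of the compact space $\gamma\ol{\langle a\rangle}\times\{0,\dots,l-1\}$ is
non-empty. Since $D_{K\cap K'}\subseteq D_K\cap D_{K'}$, some pair
$(\delta,j)$ lies in every $D_K$. For this pair
$\delta r_i\delta^{-1}=s_{i+j}\in\Pi$ for all $i$.
\end{proof}

\section{Principal results}

We first construct the tree to which Lemma \ref{axis} will be applied.
Complex conjugation $z\mapsto\bar z$ extends to a reflection $r$ of $\hh^3$,
which normalizes $\Lambda$. The group $\Pi=\Lambda\rtimes\langle r\rangle$ is
residually finite and acts properly discontinuously on $\hh^3$. So the
mirrors (fixed planes) of its reflections form a locally finite family. If
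the mirrors of $r_1,r_2\in\Pi$ meet in $\hh^3$, then $r_1r_2\in\Lambda$ fixes
a point, and $r_1=r_2$ by (F1). Thus the mirrors are pairwise disjoint.

Let $T$ be the graph whose vertices are the components of the complement of
the mirrors, with one edge across each mirror. It is connected and each edge
disconnects it, so it is a tree. We identify each edge with the reflection in
its mirror. Then $\Pi$ acts on the edges by conjugation.

Put $t=u(3\sqrt{-d})\in\Lambda$, where $\sqrt{-d}=i\sqrt d$. Then $r$ and
$tr$ are reflections, and their mirrors bound the half-spaces
$$H=\{\im z>0\}\qquad\text{and}\qquad H'=\{\im z>3\sqrt d/2\}$$
of $\hh^3$ respectively.

\begin{lem}\label{halfspace}
If $a\in\Pi$ and $a(H)\subseteq H'$, then $a$ is hyperbolic on $T$, and $r$
and $tr$ are edges of its axis.
\end{lem}

\begin{proof}
We have $H\supsetneq H'\supseteq a(H)$. So the reduced path with first edge
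$r$ and last edge $ara^{-1}$ contains the edge $tr$. It crosses its first
edge into $H$ and its last edge into $a(H)$. Thus consecutive images of this
path under the powers of $a$ overlap in an edge, which they traverse in the
same direction. Their union is a line that is shifted by $a$.
\end{proof}

\begin{lem}\label{key}
Let $a\in\Gamma$ be a non-trivial translation or a loxodromic element, and
let $\gamma\in\wh\Gamma$ satisfy $\gamma a\gamma^{-1}\in\Gamma$. Then there
are $\delta\in\gamma\ol{\langle a\rangle}$ and $1\neq y\in U$ such that
$\delta y\delta^{-1}\in\Gamma$. If $a$ is a translation, they can be chosen
so that $a$ and $y$ are independent.
\end{lem}

\begin{proof}
We choose $h\in GL_2(F)$, acting as $z\mapsto\lambda z+\mu$, such that
$ha^nh^{-1}$ maps $H$ into $H'$ for all large $n$. If $a=u(\tau)$, take
$\lambda=(1+\sqrt{-d})/\tau$ and $\mu=0$. Then $hah^{-1}=u(1+\sqrt{-d})$ has
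the required property, and it is independent of $t$.

If $a$ is loxodromic, then $a\notin U$, so its two fixed points lie in $\cc$.
As $F$ is dense in $\cc$, we can choose $h$ to send the repelling point into
$\im z<0$ and the attracting point into $\im z>3\sqrt d/2$. The closure of
$H$ in $\hh^3\cup\cc\cup\{\infty\}$ is then a compact set that avoids the
repelling point of $hah^{-1}$. On it the maps $ha^nh^{-1}$ converge uniformly
to the attracting point, which gives the required property.

Put $\Pi'=h^{-1}\Pi h$. It acts on the tree of its own mirrors, a copy of
$T$. By (F4) the group $K=\Gamma\cap\Pi'$ has finite index in $\Gamma$ and in
$\Pi'$. So $\wh K$ is a subgroup of both $\wh\Gamma$ and $\wh{\Pi'}$. It
suffices to prove the lemma with $a$ replaced by a positive power and
$\gamma$ replaced by an element of $\Gamma\gamma$. We may therefore assume
that $a\in K$, that $hah^{-1}(H)\subseteq H'$, and that $\gamma\in\wh K$.
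Then $\gamma a\gamma^{-1}\in\Gamma\cap\wh K=K$.

By Lemma \ref{halfspace}, the reflections $h^{-1}rh$ and $h^{-1}trh$ are
edges of the axis of $a$. By Lemma \ref{axis}, some
$\delta\in\gamma\ol{\langle a\rangle}\subseteq\wh K$ conjugates both of them
into $\Pi'$. So it conjugates their product, the translation $h^{-1}th$, into
$\Pi'$. Let $y$ be a positive power of $h^{-1}th$ that lies in $K$. Then
$\delta y\delta^{-1}\in\Pi'\cap\wh K=K\leq\Gamma$. If $a$ is a translation,
it is independent of $y$ by the choice of $h$.
\end{proof}

\begin{pro}\label{conjugator}
Let $1\neq a\in\Gamma$, and let $\gamma\in\wh\Gamma$ satisfy
$\gamma a\gamma^{-1}\in\Gamma$.
\begin{itemize}
\item[(i)] If $a$ is a translation, then $\gamma\in\Gamma\ol U$.
\item[(ii)] If $a$ is loxodromic, then
$\gamma\in\Gamma\ol{\langle a\rangle}$.
\end{itemize}
\end{pro}

\begin{proof}
Take $\delta$ and $y$ from Lemma \ref{key}. Then
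$\gamma\in\delta\ol{\langle a\rangle}$, and $\delta$ conjugates both $a$ and
$y$ into $\Gamma$.

(i) Lemma \ref{cusp} gives $\delta\in\Gamma\ol U$. Since $a\in U$, also
$\gamma\in\Gamma\ol U$.

(ii) By (i), applied to $y$ and $\delta$, we have $\delta=g\sigma$ with
$g\in\Gamma$ and $\sigma\in\ol U$. Then $\sigma a\sigma^{-1}\in\Gamma$, so
$\sigma\in U$ by Lemma \ref{translations}(ii). Hence $\delta\in\Gamma$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a group commensurable with a Bianchi group, and let $a\in G$ have
infinite order. If $b\in G$ is conjugate to $a$ in every finite quotient of
$G$, then it is conjugate to $a$ in $G$. In particular, if $G$ is torsion
free, then $G$ is conjugacy separable.
\end{thm}

\begin{proof}
Identify a normal subgroup $\Gamma$ of finite index in $G$ with a subgroup of
finite index in $\Lambda$. In particular $G$ is residually finite. Choose
$n\geq1$ with $a^n\in\Gamma$.

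We may assume that $a^n$ is loxodromic or a translation. Indeed, if $a^n$ is
parabolic, some $h\in GL_2(F)$ sends its fixed point to $\infty$. By (F4) we
can replace $\Gamma$ by a finite index normal subgroup of $G$ contained in
$\Gamma\cap h^{-1}\Lambda h$, embed it in $\Lambda$ by $x\mapsto hxh^{-1}$,
and replace $n$ by a multiple.

Write $b=\gamma a\gamma^{-1}$ with $\gamma\in\wh G$. We are free to multiply
$\gamma$ on the left by elements of $G$, since this only conjugates $b$ in
$G$. So we may assume that $\gamma\in\wh\Gamma$. Then
$\gamma a^n\gamma^{-1}\in G\cap\wh\Gamma=\Gamma$, and Proposition
\ref{conjugator} applies to $a^n$.

\medskip\noindent
{\bf Case 1}: $a^n$ is loxodromic. We may then assume that
$\gamma\in\ol{\langle a^n\rangle}$. So $\gamma$ commutes with $a$, and $b=a$.

\medskip\noindent
{\bf Case 2}: $a^n$ is a translation. We may then assume that
$\gamma\in\ol U$. The abelian group $U=C_\Gamma(a^n)$ is normalized by $a$,
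so
$$V=\{xax^{-1}a^{-1}\mid x\in U\}$$
is a subgroup of $U$. By continuity, $ba^{-1}=\gamma a\gamma^{-1}a^{-1}$ lies
in $\ol V\cap G=\ol V\cap\Gamma$, which equals $V$ by Lemma
\ref{translations}(i). Thus $b=xax^{-1}$ for some $x\in U$.
\end{proof}

\begin{cor}
The fundamental group of the complement of the figure eight knot is conjugacy
separable.
\end{cor}

\begin{proof}
By Riley \cite{Ril} it is isomorphic to a torsion free subgroup of finite
index in $PSL_2(O_3)$, so Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Theorem \ref{main} places no condition on $d$, on an embedding of $G$ in
$PGL_2(\cc)$ or $GL_2(\cc)$, or on subgroups isomorphic to
$\langle x,y\mid x^2=y^2\rangle$. It therefore includes Theorems 3.5 and 3.6
and Remark 3.8 of \cite{CZ08}. Elements of finite order do not occur in those
statements and are not treated here; for them see \cite{CZ10,CRZ}.
\end{rem}

\begin{thebibliography}{H-W-Z-13}

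\bibitem[A-L-R-01]{ALR} Agol I., Long D. D., Reid A. W., {\it The Bianchi
groups are separable on geometrically finite subgroups}, Ann. of Math.,
{\bf 153} (2001) 599--621.

\bibitem[C-R-Z-23]{CRZ} Chagas S. C., del R\'{\i}o \'A., Zalesskii P. A.,
{\it Arithmetic lattices of $SO(1,n)$ and units of group rings},
arXiv:2302.09375.

\bibitem[C-Z-08]{CZ08} Chagas S. C., Zalesskii P. A., {\it The figure eight
knot group is conjugacy separable}, arXiv:0811.1385.

\bibitem[C-Z-10]{CZ10} Chagas S. C., Zalesskii P. A., {\it Bianchi groups are
conjugacy separable}, J. Pure Appl. Algebra, {\bf 214} (2010) 1696--1700;
numbering as in arXiv:0908.1420.

\bibitem[E-G-M-98]{EGM} Elstrodt J., Grunewald F., Mennicke J., {\it Groups
Acting on Hyperbolic Space}, Springer, 1998.

\bibitem[H-49]{Hall} Hall M., {\it Coset representations in free groups},
Trans. Amer. Math. Soc., {\bf 67} (1949) 421--432.

\bibitem[H-W-Z-13]{HWZ} Hamilton E., Wilton H., Zalesskii P. A., {\it
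Separability of double cosets and conjugacy classes in $3$-manifold groups},
J. London Math. Soc., {\bf 87} (2013) 269--288.

\bibitem[L-R-08]{LR} Long D. D., Reid A. W., {\it Subgroup separability and
virtual retractions of groups}, Topology, {\bf 47} (2008) 137--159.

\bibitem[L-96]{Lub} Lubotzky A., {\it Free quotients and the first Betti
number of some hyperbolic manifolds}, Transform. Groups, {\bf 1} (1996)
71--82.

\bibitem[M-R-03]{MR} Maclachlan C., Reid A. W., {\it The Arithmetic of
Hyperbolic $3$-Manifolds}, Graduate Texts in Mathematics, {\bf 219},
Springer, 2003.

\bibitem[M-58]{Mal} Mal'cev A. I., {\it On homomorphisms onto finite groups},
Uchen. Zap. Ivanov. Gos. Ped. Inst., {\bf 18} (1958) 49--60.

\bibitem[M-76]{Mil} Millson J. J., {\it On the first Betti number of a
constant negatively curved manifold}, Ann. of Math., {\bf 104} (1976)
235--247.

\bibitem[M-12]{Min} Minasyan A., {\it Hereditary conjugacy separability of
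right angled Artin groups and its applications}, Groups Geom. Dyn., {\bf 6}
(2012) 335--388.

\bibitem[R-71]{Rem} Remeslennikov V. N., {\it Groups that are residually
finite with respect to conjugacy}, Siberian Math. J., {\bf 12} (1971)
783--792.

\bibitem[R-Z-96]{RZ96} Ribes L., Zalesskii P. A., {\it Conjugacy separability
of amalgamated free products of groups}, J. Algebra, {\bf 179} (1996)
751--774.

\bibitem[R-75]{Ril} Riley R., {\it A quadratic parabolic group}, Math. Proc.
Cambridge Philos. Soc., {\bf 77} (1975) 281--288.

\bibitem[S-80]{Serre} Serre J.-P., {\it Trees}, Springer, 1980.

\bibitem[S-70]{Ste} Stebe P. F., {\it A residual property of certain groups},
Proc. Amer. Math. Soc., {\bf 26} (1970) 37--42.

\bibitem[W-Z-98]{WZ98} Wilson J. S., Zalesskii P. A., {\it Conjugacy
separability of certain Bianchi groups and HNN extensions}, Math. Proc.
Cambridge Philos. Soc., {\bf 123} (1998) 227--242.

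\bibitem[W-10]{Wil} Wilton H., {\it Virtual retractions, conjugacy
separability and omnipotence}, J. Algebra, {\bf 323} (2010) 323--335;
numbering as in arXiv:0809.2308.

\bibitem[W-Z-17]{WZ17} Wilton H., Zalesskii P. A., {\it Distinguishing
geometries using finite quotients}, Geom. Topol., {\bf 21} (2017) 345--384.

\end{thebibliography}
\end{document}
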